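\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,text={6.5in,9.2in},centering]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ub}{\bar{u}}
\newcommand{\bt}{\langle t\rangle}
\newcommand{\bs}{\langle s\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the nonlinear stability of time-periodic viscous shocks}
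\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Sandstede and Zumbrun showed that spectrally stable time-periodic Lax shocks are nonlinearly stable, with pointwise bounds on the perturbation. We prove their theorem without constructing the resolvent or the Green's function of the linearization. If each characteristic family is given its own exponential weight, the period map has a spectral gap, and this controls the perturbation near the shock. Away from the shock, only the scalar heat kernel is needed. One continuity argument joins the two estimates. The resulting bounds are sharper than the original ones: near the shock, the perturbation and the derivative of the phase decay like $t^{-3/2}$ instead of $t^{-1}$.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{s:intro}

A viscous shock may oscillate in the frame in which it travels. After normalizing its speed and period, such a wave is a classical solution $\ub$ of
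\begin{equation}\label{main}
u_t+f(u)_x=u_{xx},\qquad x\in\R,\quad u\in\R^N,\quad f\in C^3,
\end{equation}
with $\ub(x,t+2\pi)=\ub(x,t)$ and $\ub(x,t)\to u_\pm$ as $x\to\pm\infty$, uniformly in $t$. Waves of this kind are created in Hopf bifurcations from stationary shocks \cite{SS08,TZ}. Their stability is delicate, because the linearization depends on time and its essential spectrum touches the imaginary axis. Beck, Sandstede and Zumbrun \cite{BSZ} proved that spectral stability nevertheless implies nonlinear stability, by extending the pointwise Green's function method of \cite{ZH,HZ} to periodic coefficients. Our purpose is to give an elementary proof of their result.

We work under the assumptions of \cite{BSZ}. The first says that $\ub$ is a Lax $p$-shock.

\begin{Hypothesis}\label{H1}
The matrices $A_\pm:=f_u(u_\pm)$ have real nonzero eigenvalues $a_1^\pm<\dots<a_N^\pm$. For some $p\in\{1,\dots,N\}$, exactly $N-p$ of the $a_j^-$ are negative and exactly $p-1$ of the $a_j^+$ are positive.
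\end{Hypothesis}

The $N-1$ speeds $a_j^-<0$ and $a_j^+>0$ are called \emph{outgoing} and denoted by $a_\mathrm{out}$. The others are \emph{incoming}. Let $l_j^\pm$ and $r_j^\pm$ be dual bases of left and right eigenvectors of $A_\pm$. The linearization about $\ub$ is
\begin{equation}\label{lin}
\cP v:=v_t+(Av)_x-v_{xx}=0,\qquad A(x,t):=f_u(\ub(x,t)).
\end{equation}

\begin{Definition}
We call $\ub$ \emph{spectrally stable} if the following hold.
\begin{enumerate}[\bf(S1)]
\item The period map of \eqref{lin} on $L^2$ has no eigenvalue $\mu\neq1$ with $|\mu|\geq1$.
\item The localized $2\pi$-periodic solutions of \eqref{lin} form a two-dimensional space.
\item The outgoing eigenvectors $r_j^\pm$ and the jump $u_+-u_-$ form a basis of $\R^N$.
\item The adjoint equation $-\psi_t=\psi_{xx}+A^T\psi_x$ has a bounded $2\pi$-periodic solution $\psi$ with $\int_\R\int_0^{2\pi}\psi\cdot\ub_t\,\rmd t\,\rmd x\neq0$.
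\end{enumerate}
\end{Definition}

In \cite{BSZ}, the adjoint equation is written in reversed time, and the limits of $\psi$ at $\pm\infty$ are also restricted. We do not need that restriction. Condition (S4) forces $N\geq2$, so at least one speed is outgoing.\footnote{If $N=1$, then $U=\int_{-\infty}^x\ub_t$ is a periodic solution of $U_t+AU_x=U_{xx}$ that vanishes at $\pm\infty$. The strong maximum principle gives $U=0$, and so $\ub_t=0$.}

\begin{Theorem}\label{thm}
Assume Hypothesis~\ref{H1} and (S1)--(S4). There are $C,\delta>0$ with the following property. If $E:=\|(1+x^2)^{3/4}v_0\|_{H^3}<\delta$, then the solution $u$ of \eqref{main} with data $\ub(\cdot,0)+v_0$ is global, and there are constants $(q_*,\tau_*)$ and $C^1$ functions $(q,\tau)(t)$ such that
\[
v(x,t):=u(x,t)-\ub(x-q_*-q(t),t-\tau_*-\tau(t))
\]
satisfies, for all $x\in\R$ and $t\geq0$,
\begin{gather}
|v(x,t)|\leq CE\sum_{a_\mathrm{out}}\left(\frac{\rme^{-|x-a_\mathrm{out}t|^2/32t}}{\sqrt{1+t}}+\frac1{(1+|x-a_\mathrm{out}t|+\sqrt t)^{3/2}}\right),\label{pw}\\
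\|v(\cdot,t)\|_{H^3}+|(q_*,\tau_*)|+(1+t)^{1/2}|(q,\tau)(t)|+(1+t)^{3/2}|(\dot q,\dot\tau)(t)|\leq CE.\label{phase}
\end{gather}
\end{Theorem}

The main theorem of \cite{BSZ}, Theorem~2 there, asserts \eqref{phase} with $1+t$ in place of $(1+t)^{3/2}$, together with
\begin{equation}\label{bsz}
|v|\leq CE\,[\theta_\mathrm{gauss}+\chi\theta_\mathrm{inner}+(1-\chi)\theta_\mathrm{outer}].
\end{equation}
Here $\theta_\mathrm{gauss}$ is the sum of the Gaussians in \eqref{pw}, with a large constant $M$ in place of $32$. The function $\chi$ is the indicator of the cone $a_1^-t\leq x\leq a_N^+t$, and
\[
\theta_\mathrm{inner}=\sum_{a_\mathrm{out}}\frac{(1+|x|+t)^{-1/2}}{(1+|x-a_\mathrm{out}t|)^{1/2}},\qquad
\theta_\mathrm{outer}=\sum_{a\in\{a_1^-,a_N^+\}}\frac1{(1+|x-at|+\sqrt t)^{3/2}}.
\]
Estimate \eqref{pw} implies \eqref{bsz}. Inside the cone we have $|x|\leq Ct$, so each algebraic term in \eqref{pw} is at most $C\theta_\mathrm{inner}$. Outside the cone, each such term is at most $\theta_\mathrm{outer}$, provided every outgoing speed lies in $[a_1^-,a_N^+]$ or equals $a_1^-$ or $a_N^+$. This always holds if $1<p<N$ or $N=2$.

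The proviso fails only if $N\geq3$ and either $p=N$, $a_2^+<a_1^-$ or $p=1$, $a_{N-1}^->a_N^+$. In that case the cone as printed in \cite{BSZ} omits an outgoing characteristic, and it has to be read as $\min\{a_1^-,0\}t\leq x\leq\max\{a_N^+,0\}t$. With this reading \eqref{bsz} again follows from \eqref{pw}, since on the side without outgoing speeds the algebraic terms in \eqref{pw} are at most $C(1+|x|+t)^{-3/2}\leq C\theta_\mathrm{outer}$. Without it, \eqref{bsz} is false; see Remark~\ref{r:cone}.

The proof in \cite{BSZ} builds a resolvent kernel from a parametrix and from exponential dichotomies of an ill-posed spatial evolution. It continues this kernel meromorphically and inverts the Laplace transform. It then runs a fixed-point scheme for the asymptotic phase, using convolution estimates from \cite{HZ}. We know of no other proof. None of these steps is used below. Our outside tools are the analytic Fredholm theorem and textbook parabolic theory: local well-posedness, uniqueness, and interior estimates.

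Several ingredients have earlier sources. Exponential weights go back to Sattinger \cite{Sat}. For shocks, his method covers the scalar and totally compressive cases, as explained in \cite{ZH}. Weights adapted to the direction of transport appear in Goodman's energy estimates \cite{Goo} and in the theory of defects \cite{SS04}. Pego and Weinstein \cite{PW} coupled weighted decay to an unweighted estimate for solitary waves. Liu and Yu \cite{LY} reduced a stationary shock problem, outside the shock region, to waves around constant states. The shape of the bound \eqref{pw} and the cancellation between transversal waves are due to Liu and Zeng \cite{LZ,Liu}, and were carried over to large stationary shocks in \cite{HRZ}. We express this cancellation as a normal form, as de Rijk and Schneider do in \cite{dRS}. Our phase condition is a variant of Goodman's least-squares fit, discussed in \cite{Zum}.

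We explain the argument in \S\ref{s:outline}. The estimate near the shock is proved in \S\ref{s:gap}, and the estimate near the rest states in \S\ref{s:far}. They are combined in \S\ref{s:nonlin}, and \S\ref{s:end} lists some open problems.

\section{Outline of the method}\label{s:outline}

Let $\cP_\pm:=\partial_t+A_\pm\partial_x-\partial_x^2$. In the coordinates $l_j^\pm v$, this operator splits into the scalar operators
\[
H_a:=\partial_t+a\partial_x-\partial_x^2,\qquad a=a_j^\pm.
\]
Their kernels are $K_a(x,t):=(4\pi t)^{-1/2}\rme^{-(x-at)^2/4t}$ for $t>0$, extended by zero for $t\leq0$.

\subsection{Decay near the shock}

The substitution $w=\rme^{\eta x\sgn a}V$ turns $H_aw=0$ into
\begin{equation}\label{conj}
V_t=V_{xx}-(a-2\eta\sgn a)V_x-(\eta|a|-\eta^2)V,
\end{equation}
which is damped for $0<\eta<|a|$. We make this substitution in each family separately. Thus incoming components must decay like $\rme^{-\eta|x|}$, while outgoing components may grow like $\rme^{\eta|x|}$. The mismatch between the weights is harmless for small $\eta$, because the coupling $A-A_\pm$ is exponentially small. In the weighted space, the period map is then a compact perturbation of a strict contraction. Consequently, the response to a localized source decays exponentially near the shock, up to translations in $x$ and $t$.

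\subsection{Decay away from the shock}

The perturbation $v$ decays only algebraically in $x$, so it does not lie in the weighted space. We cut it into a left and a right half. Each half solves \eqref{main} near a constant state, with a localized source. If $v$ has size $\epsilon t^{-3/2}$ near the shock, this source is integrable in time, and heat kernel estimates give a bound of the form \eqref{pw}. They also show that the waves generated by the data and the nonlinearity have size $(E+\epsilon^2)t^{-3/2}$ near the shock. Once these waves are subtracted, only localized sources remain, and the spectral gap gives $\epsilon\lesssim E+\epsilon^2$.

Throughout, $\bt:=1+t$, and $\lesssim$ hides constants that depend only on $f$ and $\ub$. We write $\phi:=(\ub_x,\ub_t)$ for the $N\times2$ matrix of translation modes, so that $\cP\phi=0$. We set
\[
Q(U,v):=f(U+v)-f(U)-f_u(U)v,\qquad Q_\pm(v):=Q(u_\pm,v).
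\]
Finally, we fix smooth cutoffs $0\leq\xi_\pm\leq1$ with $\xi_-+\xi_+=1$ and $\xi_\pm(x)=0$ for $\pm x\leq-1$.

\section{Spectral gap and local decay}\label{s:gap}

\subsection{Time-periodic solutions in the far field}

Let $S^1=\R/2\pi\mathbb Z$, and let $\star$ denote convolution on $\R\times S^1$. For $a\neq0$ and $\Re\sigma\geq0$, the function
\[
\Gamma(x,t):=\sum_{n\in\mathbb Z}\rme^{-\sigma(t+2\pi n)}K_a(x,t+2\pi n)
\]
is a fundamental solution of $H_a+\sigma$ on this cylinder.

\begin{Lemma}\label{l:gamma}
Let $\Gamma_\infty=1/(2\pi|a|)$ if $\sigma=0$, and $\Gamma_\infty=0$ if $\sigma\notin\rmi\mathbb Z$. For some $\gamma>0$,
\[
\rme^{\gamma|x|}\big(|\Gamma-\Gamma_\infty\mathbf 1_{ax>0}|+|\Gamma_x|\big)\in L^1(\R\times S^1).
\]
In particular, if $F$ is bounded and decays exponentially in $x$, then $(\Gamma\star F)_x$ decays exponentially, and $\Gamma\star F$ converges exponentially to constants as $x\to\pm\infty$. These constants vanish if $\sigma\notin\rmi\mathbb Z$.
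\end{Lemma}

\begin{proof}
Since $a\neq0$, both $K_a$ and $\partial_xK_a$ are integrable on $[-1,1]\times(0,\infty)$. For $|x|\geq1$, we sum the Fourier series of $\Gamma$ in $t$. Its coefficients are, up to a factor $2\pi$,
\begin{equation}\label{laplace}
\int_0^\infty\rme^{-\lambda t}K_a(x,t)\,\rmd t=\frac1\kappa\,\rme^{(ax-\kappa|x|)/2},\qquad\kappa=\sqrt{a^2+4\lambda},\quad\lambda=\sigma+\rmi n.
\end{equation}
We have $\Re\kappa>|a|$ unless $\lambda=0$, and $\Re\kappa$ grows like $|n|^{1/2}$. Hence the terms with $\lambda\neq0$, and their $x$-derivatives, have an exponentially small sum. The term with $\lambda=0$ equals $1/|a|$ for $ax>0$ and $\rme^{-|ax|}/|a|$ for $ax<0$.
\end{proof}

The exponential localization of the profile is quoted in \cite{BSZ} from \cite{SS08}. It also follows quickly from Lemma~\ref{l:gamma}.

\begin{Lemma}\label{l:profile}
There is an $\eta$ with $0<\eta<\min|a_j^\pm|$ such that
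\[
|\ub-u_\pm|+|\phi|+|\phi_x|+|\phi_t|+|\phi_{xx}|\lesssim\rme^{-3\eta|x|}\qquad\text{for }\pm x\geq0.
\]
\end{Lemma}

\begin{proof}
Let $w=\xi_+(x-L)(\ub-u_+)$. Then $\cP_+w=F-Q_+(w)_x$, where $F$ has compact support in $x$ and $|Q_+(w)|\leq\epsilon_L|w|$ with $\epsilon_L\to0$ as $L\to\infty$. Bounded periodic solutions of $H_ah=0$ are constant. So each component satisfies, with $\sigma=0$,
\[
l_j^+w=(\mathrm{const}+\Gamma\star l_j^+F)-\Gamma_x\star l_j^+Q_+(w).
\]
The bracket vanishes at $\pm\infty$ because the other two terms do, and it therefore decays exponentially. Thus the bounded function $m(x)=\sup_t|w(x,t)|$ obeys $m\leq C_L\rme^{-\gamma|x|}+\epsilon_L\,g*m$. Here $\gamma>0$ and $g\geq0$ are independent of $L$, and $\rme^{\gamma|x|}g\in L^1$. For large $L$, iterating this inequality gives $m\lesssim\rme^{-\gamma|x|}$. The left half-line is treated in the same way. For the derivatives, apply interior Schauder estimates first to $h=\ub-u_\pm$, which solves $h_t+Ah_x=h_{xx}$, and then to $\cP\phi=0$.
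\end{proof}

We fix this $\eta$. If $\xi$ is a smooth cutoff that equals $1$ near $\pm\infty$ and $0$ near $\mp\infty$, then
\begin{equation}\label{comm}
|(\cP\xi-\xi\cP_\pm)v|+|(\cP_\pm\xi-\xi\cP)v|\lesssim\rme^{-3\eta|x|}(|v|+|v_x|).
\end{equation}

\subsection{The period map in a weighted space}

Choose a smooth invertible matrix $\Omega(x)$ whose $j$-th row is
\[
\rme^{-\eta x\sgn a_j^\pm}\,l_j^\pm\qquad\text{for }\pm x\geq1.
\]
This is possible after changing the sign of one eigenvector, if necessary. The matrices $\Omega^{\pm1}$ and their derivatives are $\mathrm O(\rme^{\eta|x|})$. Let $X$ be the space with norm $\|v\|_X=\|\Omega v\|_{L^2}$. In the variable $V=\Omega v$, equation \eqref{lin} reads
\begin{equation}\label{Veq}
V_t=V_{xx}-B_1V_x-B_0V.
\end{equation}
By \eqref{conj} and Lemma~\ref{l:profile}, $B_i=D_i+\mathrm O(\rme^{-\eta|x|})$, where the $D_i(x)$ are smooth, real and diagonal, and
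\[
D_1=\diag(a_j^\pm-2\eta\sgn a_j^\pm),\qquad D_0=\diag(\eta|a_j^\pm|-\eta^2)\qquad\text{for }\pm x\geq1.
\]
The coefficients of \eqref{Veq} are bounded. Duhamel's formula for the heat equation therefore yields an evolution $\Phi(t,s)$ of \eqref{lin} on $X$ with
\begin{equation}\label{smooth}
(t-s)^{1/2}\|\Omega\Phi(t,s)g\|_{H^1}+(t-s)^{3/4}\|\Omega\Phi(t,s)g\|_{W^{1,\infty}}\lesssim\|g\|_X,\qquad0<t-s\leq2\pi.
\end{equation}
We write $\Phi:=\Phi(2\pi,0)$.

\begin{Lemma}\label{l:compact}
For some $\omega_0>0$, the spectrum of $\Phi$ in $|\mu|>\rme^{-2\pi\omega_0}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{Lemma}

\begin{proof}
Let $\omega_0=\frac12\min(\eta|a_j^\pm|-\eta^2)$. Integration by parts gives
\begin{align*}
\Re\langle V_{xx}-B_1V_x-B_0V,V\rangle&\leq\int\left(\tfrac12|D_1'|+\tfrac14|B_1-D_1|^2+|B_0-D_0|\right)|V|^2\,\rmd x-\langle D_0V,V\rangle\\
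&\leq\int(m(x)-\omega_0)|V|^2\,\rmd x
\end{align*}
for a suitable $m\in C_c^\infty(\R)$. Hence the evolution $\Phi_0$ of $\cP v+mv=0$ satisfies $\|\Phi_0(t,s)\|\leq\rme^{-\omega_0(t-s)}$ on $X$. The difference
\[
\Phi-\Phi_0(2\pi,0)=\int_0^{2\pi}\Phi_0(2\pi,s)\,m\,\Phi(s,0)\,\rmd s
\]
is compact, since $m\Phi(s,0)$ is compact for each $s>0$ by \eqref{smooth} and Rellich's theorem. The analytic Fredholm theorem now gives the claim.
\end{proof}

The next lemma is the only place where spectral stability enters the argument.

\begin{Lemma}\label{l:spec}
The only spectrum of $\Phi$ in $|\mu|\geq1$ is the semisimple eigenvalue $1$, with eigenspace spanned by the columns of $\phi(\cdot,0)$. The columns of $\phi(\cdot,t)$ are linearly independent for every $t$.
\end{Lemma}

\begin{proof}
Consider a $2\pi$-periodic solution $v$, with values in $X$, of
\begin{equation}\label{floq}
(\cP+\sigma)v=\phi c,\qquad c\in\mathbb C^2,
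\end{equation}
where either $\sigma=0$, or else $\Re\sigma\geq0$, $\sigma\notin\rmi\mathbb Z$ and $c=0$. By \eqref{smooth} and periodicity, $\Omega v$ is bounded in $W^{1,\infty}$. Let $a=a_j^\pm$ and $w=\xi_\pm l_j^\pm v$. Then $w=\mathrm O(\rme^{\eta x\sgn a})$, and $F:=(H_a+\sigma)w=\mathrm O(\rme^{-2\eta|x|})$ by \eqref{comm}. Write Duhamel's formula for $w$ on $[t-2\pi n,t]$. The contribution of the initial value tends to zero as $n\to\infty$ by \eqref{conj}, and so $w=\Gamma\star F$. By Lemma~\ref{l:gamma}, $v_x$ decays exponentially, and $v$ converges exponentially to constants $v_\pm$ as $x\to\pm\infty$. The incoming components of $v$ are $\mathrm O(\rme^{-\eta|x|})$, so $v_\pm$ is a combination of the outgoing $r_j^\pm$.

If $\sigma\notin\rmi\mathbb Z$, then $v_\pm=0$. Thus $\rme^{\sigma t}v$ solves \eqref{lin} in $L^2$, and $v=0$ by (S1). Hence $\Phi$ has no eigenvalue $\mu\neq1$ with $|\mu|\geq1$.

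If $\sigma=0$, integrating \eqref{floq} over $\R\times S^1$ gives
\[
A_+v_+-A_-v_-=c_1(u_+-u_-).
\]
By (S3), $c_1=0$ and $v_\pm=0$, so $v$ is exponentially localized. We may then test \eqref{floq} against $\psi$, whose derivative is bounded by interior estimates. This gives $c_2\iint\psi\cdot\ub_t=0$, and so $c_2=0$ by (S4). Thus $c=0$ whenever \eqref{floq} has a periodic solution.

We draw three conclusions. First, if $\phi(\cdot,t_0)c=0$, then $\phi c\equiv0$ by uniqueness and periodicity. So $v=0$ solves \eqref{floq}, and $c=0$. Second, every periodic solution of \eqref{lin} in $X$ is localized, and by (S2) it is a combination of the columns of $\phi$. Third, if $(\Phi-1)g=2\pi\phi(\cdot,0)c$, then $v=t\phi c-\Phi(t,0)g$ is a periodic solution of \eqref{floq}. So $c=0$, and there is no Jordan block. By Lemma~\ref{l:compact}, there is no other spectrum in $|\mu|\geq1$.
\end{proof}

\subsection{Response to a localized source}

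\begin{Proposition}\label{p:local}
Let $z$ and $z_x$ be bounded on $\R\times[0,t_1]$, with $z(\cdot,0)=0$ and $|\cP z|\leq\epsilon\bt^{-3/2}\rme^{-2\eta|x|}$. Then there is $c(t)\in\R^2$ such that, with a constant independent of $t_1$,
\[
|z-\phi c|+|(z-\phi c)_x|\lesssim\epsilon\bt^{-3/2}\rme^{\eta|x|}.
\]
\end{Proposition}

\begin{proof}
Let $\Pi$ be the spectral projection of $\Phi$ for the eigenvalue $1$. By Lemmas~\ref{l:compact} and~\ref{l:spec}, $\Phi$ has spectral radius less than one on $\ker\Pi$. Given $s$, let $s'\geq s$ be the next multiple of $2\pi$, and define uniformly bounded maps $\ell(s):X\to\R^2$ by $\Pi\Phi(s',s)g=\phi(\cdot,0)\ell(s)g$. The solution $\Phi(t,s)g-\phi(\cdot,t)\ell(s)g$ of \eqref{lin} lies in $\ker\Pi$ at time $s'$, so it decays exponentially in $X$. With \eqref{smooth} we obtain, for some $\omega>0$,
\[
\big\|\Omega\big[\Phi(t,s)g-\phi(\cdot,t)\ell(s)g\big]\big\|_{W^{1,\infty}}\lesssim(t-s)^{-3/4}\rme^{-\omega(t-s)}\|g\|_X.
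\]
The source $F=\cP z$ satisfies $\|F(s)\|_X\lesssim\epsilon\bs^{-3/2}$. Solutions of at most exponential growth in $x$ are unique, so $z(t)=\int_0^t\Phi(t,s)F(s)\,\rmd s$. Take $c(t)=\int_0^t\ell(s)F(s)\,\rmd s$, and use $\int_0^t(t-s)^{-3/4}\rme^{-\omega(t-s)}\bs^{-3/2}\,\rmd s\lesssim\bt^{-3/2}$.
\end{proof}

\section{Pointwise bounds near the rest states}\label{s:far}

In this section we work on the whole line near one of the states $u_\pm$, and we drop the sign from $a_j^\pm$ and $l_j^\pm$.

\subsection{The template}

We use a template that itself solves a heat equation. Let
\[
\rho(x):=(1+|x|)^{-3/2},\qquad G_t(x):=(8\pi t)^{-1/2}\rme^{-x^2/8t},\qquad\Theta(\cdot,t):=G_t*\rho,
\]
and put
\[
\theta_j(x,t):=\Theta(x-a_jt,t),\qquad\theta:=\sum_{j=1}^N\theta_j,\qquad k(s):=s^{-1/2}(1+s)^{-1}.
\]

\begin{Lemma}\label{l:theta}
For each fixed $b\in\R$, and with constants that may depend on $b$,
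\begin{gather}
(1+|x|+\sqrt t)^{-3/2}\lesssim\Theta(x,t)\lesssim\bt^{-1/2}\rme^{-x^2/32t}+(1+|x|+\sqrt t)^{-3/2},\label{T1}\\
\int_0^\infty k(s)\,\Theta(x-bs,t)\,\rmd s\lesssim\Theta(x,t),\label{T2}\\
\int_0^ts^{-1/2}\,\Theta(x-bs,t)\,\rmd s\lesssim\bt^{1/4}\,\Theta(x,t)^{1/2}.\label{T3}
\end{gather}
\end{Lemma}

\begin{proof}
The lower bound in \eqref{T1} holds because $G_t$ has a fixed mass on $[-\sqrt t,\sqrt t]$. Since $\rho\in L^1\cap L^\infty$, we have $\Theta\lesssim\bt^{-1/2}$, which gives the upper bound for $|x|\leq1+\sqrt t$. For larger $|x|$, split $\int G_t(x-y)\rho(y)\,\rmd y$ at $|y|=|x|/2$. The outer part is $\mathrm O(\rho(x))$. The inner part is $\mathrm O(t^{-1/2}\rme^{-x^2/32t})$, which is $\mathrm O(\rho(x))$ when $t\leq1$.

It suffices to prove \eqref{T2} for $t=0$ and then convolve with $G_t$. Where $|bs|\leq(1+|x|)/2$, use $\rho(x-bs)\lesssim\rho(x)$ and $k\in L^1$. Elsewhere, use $k(s)\lesssim\rho(x)$ and $\rho\in L^1$.

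For $b=0$, \eqref{T3} follows from $\Theta\lesssim\bt^{-1/2}$. For $b\neq0$, the same bound and $\int\Theta\,\rmd x=\int\rho\,\rmd x$ give
\[
\int_0^t(s^{-1/2}+s^{1/2})\,\Theta(x-bs,t)\,\rmd s\lesssim\bt^{1/2}.
\]
Now apply the Cauchy--Schwarz inequality and \eqref{T2}, noting that $k(s)(s^{-1/2}+s^{1/2})=s^{-1}$.
\end{proof}

We will use these consequences of \eqref{T1}:
\begin{equation}\label{T4}
(\bt+|x|)^{-3/2}\lesssim\theta_j\lesssim\bt^{-1/2},\qquad\qquad\theta_j\lesssim\rho(x-a_jt)\quad\text{where }1+|x-a_jt|\gtrsim\bt.
\end{equation}

\subsection{Convolution estimates}

Let $\cK_jF(t):=\int_0^tK_{a_j}(t-s)*F(s)\,\rmd s$.

\begin{Lemma}\label{l:conv}
The following implications hold.
\begin{enumerate}[(a)]
\item If $|g|+|g_x|\leq\rho$, then $h=K_{a_j}(t)*g$ satisfies $|h|\lesssim\theta_j$ and $|h_x|\lesssim\bt^{-3/4}\theta^{1/2}$.
\item If $|F|\leq\bt^{-3/2}\theta$, then $|\cK_jF|\lesssim\theta_j$.
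\item If $|F|\leq\bt^{-1/2}\theta_j+\bt^{-1}\theta$, then $|\partial_x\cK_jF|\lesssim\theta_j+\min\{\theta,\bt^{-1}\}$.
\item If $|F|\leq\bt^{-1/2}\theta$ and $|F_x|\leq\bt^{-1}\theta$, then $|\partial_x^2\cK_jF|\lesssim\bt^{-3/4}\theta^{1/2}$.
\item If $|F|\leq\bt^{-3/2}\rme^{-\eta|x|}$, then $h=\cK_jF$ satisfies both bounds in (a).
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $r=t-s$. For $n\leq2$ we have $|\partial_x^nK_{a_j}(x,r)|\lesssim r^{-n/2}G_r(x-a_jr)$. The semigroup property of $G$ then gives
\begin{equation}\label{semi}
|\partial_x^nK_{a_j}(r)|*\theta_i(s)\lesssim r^{-n/2}\,\Theta\big(x-a_jt-(a_i-a_j)s,t\big)=r^{-n/2}\,\Theta\big(x-a_it-(a_j-a_i)r,t\big).
\end{equation}
Call $s$ \emph{early} if $t\geq1$ and $s\leq t/2$, and \emph{late} otherwise. For early $s$ we have $r\gtrsim\bt$, and we use the first form of \eqref{semi}. For late $s$ we have $\bs\gtrsim\bt$, and we use the second.

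(a) We have $|h|\lesssim\theta_j$. Putting the derivative on $g$ for $t\leq1$, and on the kernel for $t\geq1$, gives $|h_x|\lesssim\bt^{-1/2}\theta_j\lesssim\bt^{-3/4}\theta^{1/2}$.

(b) Use the first form of \eqref{semi} for all $s$, together with $\bs^{-3/2}\leq k(s)$ and \eqref{T2}.

(c) The term $\bs^{-1/2}\theta_j$ contributes at most a multiple of $\theta_j\int_0^t(rs)^{-1/2}\,\rmd s=\pi\theta_j$. The term $\bs^{-1}\theta_i$ carries the weight $r^{-1/2}\bs^{-1}$. For early $s$ this weight is at most $k(s)$, and \eqref{T2} gives $\theta_j$. For late $s$ it is $\lesssim\bt^{-1}r^{-1/2}\leq k(r)$. The late part is therefore $\lesssim\theta_i$ by \eqref{T2}, and also $\lesssim\bt^{-1}$ because $\Theta\lesssim\bt^{-1/2}$.

(d) For early $s$, put both derivatives on the kernel. For late $s$, put one on $F$. The resulting weights are $\mathrm O(\bt^{-1}s^{-1/2})$ and $\mathrm O(\bt^{-1}r^{-1/2})$, and \eqref{T3} applies to each.

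(e) Let $n\in\{0,1\}$. For early $s$, we have $G_r\lesssim G_t$ and $\rme^{-\eta|x|}\lesssim\rho$. By \eqref{T2}, the early part of $\partial_x^nh$ is
\[
\lesssim\bt^{-n/2}\int_0^tk(s)\,\Theta(x-a_jt+a_js,t)\,\rmd s\lesssim\bt^{-n/2}\theta_j.
\]
The late part is $\lesssim\bt^{-3/2}I$, where $I=\int_0^tr^{-n/2}(G_r*\rme^{-\eta|\cdot|})(x-a_jr)\,\rmd r$. Rescaling \eqref{laplace} with $\lambda=0$ gives $\int_0^\infty G_r(y-a_jr)\,\rmd r\leq1/|a_j|$ for all $y$, and so $I\lesssim1$. Also $G_r*\rme^{\pm\eta x}=\rme^{\pm\eta x+2\eta^2r}$, and so $I\lesssim\rme^{Ct-\eta|x|}$. Hence the late part is $\lesssim(\bt+|x|)^{-3/2}$. By \eqref{T4}, both parts obey the required bounds.
\end{proof}

\subsection{The forced problem near a constant state}

Let $Y$ be the space of $C^1$ functions for which $(|w|+|w_x|)/\rho$ vanishes at infinity, normed by the supremum of this quotient. For functions on $\R\times[0,t_1]$, write $w_j=l_jw$ and define
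\[
\|w\|_*:=\max_j\sup_{x,t}\frac{|w_j|}{\theta_j+\min\{\theta,\bt^{-1}\}}+\sup_{x,t}\frac{|w_x|}{\bt^{-3/4}\theta^{1/2}}.
\]
No speed vanishes, so \eqref{T4} gives $\theta\lesssim\bt^{-3/2}$ for $|x|\leq\frac t2\min|a_j|$. Therefore
\begin{equation}\label{nearzero}
|w|+|w_x|\lesssim\|w\|_*\,\bt^{-3/2}\rme^{\eta|x|}.
\end{equation}

\begin{Proposition}\label{p:far}
There is an $\epsilon_0>0$, independent of $t_1$, with the following property. Let $\epsilon\leq\epsilon_0$, and let $w\in C([0,t_1],Y)$ solve
\[
\cP_\pm w=-Q_\pm(w)_x+F,\qquad\|w(0)\|_Y\leq\epsilon,\qquad|F|\leq\epsilon\bt^{-3/2}\rme^{-\eta|x|},
\]
classically for $t>0$. Let $\hat w$ be the solution of $\cP_\pm\hat w=-Q_\pm(w)_x$ with $\hat w(0)=w(0)$. Then
\[
\|w\|_*\lesssim\epsilon,\qquad\|\hat w\|_*\lesssim\|w(0)\|_Y+\epsilon^2.
\]
\end{Proposition}

\begin{proof}
Suppose that $\beta:=\epsilon+\|w\|_*\leq1$. Let $Q_j=l_jQ_\pm(w)$, and let $\nu$ be the vector with components $\nu_j=\partial_x\cK_jQ_j$. We claim that
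\begin{equation}\label{quad}
\|\nu\|_*\lesssim\beta^2.
\end{equation}
We have $|w|\lesssim\beta\theta\lesssim\beta\bt^{-1/2}$ and $|w_x|\lesssim\beta\bt^{-1}$. Hence $|Q_j|\lesssim\beta^2\bt^{-1/2}\theta$ and $|\partial_xQ_j|\lesssim\beta^2\bt^{-1}\theta$, and Lemma~\ref{l:conv}(d) gives the required bound on $\nu_x$.

To bound $\nu_j$ itself, expand
\[
Q_j=\sum_{i\neq j}c_{ij}w_i^2+\tilde Q_j,\qquad|\tilde Q_j|\lesssim w_j^2+\sum_{i\neq i'}|w_iw_{i'}|+|w|^3,
\]
with constants $c_{ij}$. If $i\neq i'$, each point $x$ is at distance at least $|a_i-a_{i'}|t/2$ from $a_it$ or from $a_{i'}t$. By \eqref{T4}, one of the factors $w_i$, $w_{i'}$ is then $\mathrm O(\beta\bt^{-1})$. Thus $|\tilde Q_j|\lesssim\beta^2(\bt^{-1/2}\theta_j+\bt^{-1}\theta)$, and Lemma~\ref{l:conv}(c) applies to this part.

For the remaining terms we use $(a_j-a_i)\partial_x=H_{a_j}-H_{a_i}$, which gives
\[
(a_j-a_i)\,\partial_x\cK_j(w_i^2)=w_i^2-K_{a_j}(t)*w_i(0)^2-2\cK_j\big(w_iH_{a_i}w_i-(\partial_xw_i)^2\big).
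\]
The first term on the right is $\lesssim\beta^2\theta^2\lesssim\beta^2\min\{\theta,\bt^{-1}\}$. The second is $\lesssim\beta^2\theta_j$ by Lemma~\ref{l:conv}(a). For the third, the equation gives $|H_{a_i}w_i|\lesssim|\partial_xQ_i|+|F|\lesssim\beta\bt^{-3/2}$, and the definition of the norm gives $|w_x|^2\leq\beta^2\bt^{-3/2}\theta$. So the third term is $\lesssim\beta^2\theta_j$ by Lemma~\ref{l:conv}(b). This proves \eqref{quad}.

Now $\hat w_j=K_{a_j}(t)*w_j(0)-\nu_j$ and $w_j=\hat w_j+\cK_jl_jF$. Lemma~\ref{l:conv}(a) and (e) yield
\[
\|\hat w\|_*\lesssim\|w(0)\|_Y+\beta^2,\qquad\beta\lesssim\epsilon+\beta^2.
\]
Since $w\in C([0,t_1],Y)$, the quantity $\beta$ depends continuously on the length of the time interval, and it is $\mathrm O(\epsilon)$ for length zero. For small $\epsilon_0$, it follows that $\beta\lesssim\epsilon$ on all of $[0,t_1]$.
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

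\subsection{The phase and the perturbation equations}

The difference $h=u-\ub$ solves
\begin{equation}\label{heq}
h_t-h_{xx}=-\cN(\ub,h)_x,\qquad\cN(U,h):=f(U+h)-f(U),
\end{equation}
and $\|h(0)\|_Y\lesssim E$ by Sobolev embedding. The heat semigroup is strongly continuous on $Y$, and its $x$-derivative has norm $\mathrm O(t^{-1/2})$ for $t\leq1$. The map $h\mapsto\cN(\ub,h)$ is locally Lipschitz on $Y$, with $\|\cN\|_Y\leq C(\|h\|_{L^\infty})\|h\|_Y$. So \eqref{heq} has a unique solution that is continuous in $Y$ and classical for $t>0$, and it persists as long as $\|h\|_{L^\infty}$ stays bounded.

For $\zeta\in\R^2$, write $\ub^\zeta(x,t)=\ub(x-\zeta_1,t-\zeta_2)$, and define $\phi^\zeta$ likewise. We determine $\zeta(t)$ by
\begin{equation}\label{orth}
\int_\R\phi^Tv\,\rmd x=0,\qquad v:=u-\ub^{\zeta(t)}.
\end{equation}
The $\zeta$-derivative of this integral is $\int\phi^T\phi^\zeta\,\rmd x$. By Lemma~\ref{l:spec} and periodicity, this matrix is uniformly invertible for small $\zeta$. The implicit function theorem gives a $\delta_0>0$ such that \eqref{orth} defines a $C^1$ function with $|\zeta|\lesssim\|h\|_{L^\infty}$ as long as $\|h\|_{L^\infty}<\delta_0$. Let $[0,t_*)$ be the maximal interval on which this holds. Then $v\in C([0,t_*),Y)$, we have $|\zeta(0)|+\|v(0)\|_Y\lesssim E$, and
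\[
v_t-v_{xx}+\cN(\ub^\zeta,v)_x=\phi^\zeta\dot\zeta.
\]
Differentiating \eqref{orth} gives $\left(\int\phi^T\phi^\zeta\right)\dot\zeta=\int\phi_x^T(v_x-\cN)-\int\phi_t^Tv$, so that
\begin{equation}\label{zdot}
|\dot\zeta|\lesssim\int_\R\rme^{-3\eta|x|}(|v|+|v_x|)\,\rmd x.
\end{equation}

\begin{Lemma}\label{l:eqs}
Let $w^\pm:=\xi_\pm v$ and $d:=|v|+|v_x|+|\dot\zeta|$. On $[0,t_*)$,
\begin{align}
\cP_\pm w^\pm&=-Q_\pm(w^\pm)_x+F^\pm,&|F^\pm|&\lesssim\rme^{-3\eta|x|}\,d,\label{weq}\\
\cP v&=\phi\dot\zeta-Q_-(w^-)_x-Q_+(w^+)_x+R,&|R|&\lesssim\rme^{-3\eta|x|}(|\zeta|+|v|)\,d.\label{veq}
\end{align}
\end{Lemma}

\begin{proof}
For $|x|\leq1$ the bounds follow term by term, and $F^\pm=0$ for $\pm x\leq-1$. For $\pm x\geq1$,
\begin{align*}
F^\pm&=\phi^\zeta\dot\zeta-\big[(f_u(\ub^\zeta)-A_\pm)v+Q(\ub^\zeta,v)-Q(u_\pm,v)\big]_x,\\
R&=(\phi^\zeta-\phi)\dot\zeta-\big[(f_u(\ub^\zeta)-f_u(\ub))v+Q(\ub^\zeta,v)-Q(u_\pm,v)\big]_x.
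\end{align*}
Since $f\in C^3$, we have $|Q_U(U,v)|\lesssim|v|^2$ and $|Q_v(U,v)-Q_v(u_\pm,v)|\lesssim|U-u_\pm||v|$. The bounds now follow from Lemma~\ref{l:profile}.
\end{proof}

\subsection{An energy estimate}

The $H^3$ bound is needed only at the very end. It comes from a standard damping estimate, like the one in \cite{BSZ}. We differentiate once in time so that $f\in C^3$ suffices.

\begin{Lemma}\label{l:energy}
If $h$ solves \eqref{heq} with $h(0)\in H^3$ and $|h|+|h_x|\leq1$, then
\[
\|h(t)\|_{H^3}^2\lesssim\rme^{-t}\|h(0)\|_{H^3}^2+\sup_{s\leq t}\|h(s)\|_{L^2}^2.
\]
\end{Lemma}

\begin{proof}
Let $\mathcal E=\|h\|_{H^2}^2+\|h_t\|_{H^1}^2$ and $\mathcal D=\|h_x\|_{H^2}^2+\|h_{tx}\|_{H^1}^2$. The chain rule gives $\|\cN\|_{H^2}\lesssim\|h\|_{H^2}$ and $\|\cN_t\|_{H^1}\lesssim\|h_t\|_{H^1}+\|h\|_{H^1}$. By \eqref{heq}, $\mathcal E$ is therefore comparable to $\|h\|_{H^3}^2$. Pair \eqref{heq} with $h$ in $H^2$, and its time derivative with $h_t$ in $H^1$; difference quotients justify the latter step. This gives $\dot{\mathcal E}\leq-\mathcal D+C\mathcal E$. Interpolation, together with $\|h_t\|_{L^2}\lesssim\|h\|_{H^2}$, gives $(C+1)\mathcal E\leq\mathcal D+C'\|h\|_{L^2}^2$. Hence $\dot{\mathcal E}\leq-\mathcal E+C'\|h\|_{L^2}^2$, and Gronwall's inequality applies.
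\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We need to track only the size of $v$ near the shock. For $t_1<t_*$, let
\[
\beta(t_1):=\sup_{x\in\R,\ 0\leq t\leq t_1}\bt^{3/2}\rme^{-\eta|x|}(|v|+|v_x|),\qquad\epsilon:=E+\beta(t_1).
\]
The function $\beta$ is continuous, and $\beta(0)\lesssim E$. We claim that, whenever $\epsilon$ is sufficiently small,
\begin{equation}\label{claim}
\beta(t_1)\lesssim E+\epsilon^2.
\end{equation}
By \eqref{zdot}, on $[0,t_1]$ we have
\begin{equation}\label{zb}
|\dot\zeta|\lesssim\epsilon\bt^{-3/2},\qquad|\zeta|\lesssim\epsilon,\qquad d\lesssim\epsilon\bt^{-3/2}\rme^{\eta|x|}.
\end{equation}
So Proposition~\ref{p:far} applies to \eqref{weq} and gives
\begin{equation}\label{wb}
\|w^\pm\|_*\lesssim\epsilon,\qquad\|\hat w^\pm\|_*\lesssim E+\epsilon^2.
\end{equation}
In particular, $|v|+|v_x|\lesssim\epsilon$ everywhere. Let $\tilde\xi_\pm(x)=\xi_\pm(x\pm2)$, which equals $1$ on the support of $\xi_\pm$, and set
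\[
z:=v-\tilde\xi_-\hat w^--\tilde\xi_+\hat w^+-\phi\,(\zeta(t)-\zeta(0)).
\]
Then $z(\cdot,0)=0$. The terms $\phi\dot\zeta$ and $Q_\pm(w^\pm)_x$ in \eqref{veq} cancel, which leaves
\[
\cP z=R-\sum_\pm(\cP\tilde\xi_\pm-\tilde\xi_\pm\cP_\pm)\hat w^\pm.
\]
By \eqref{comm}, \eqref{nearzero}, \eqref{zb} and \eqref{wb}, we have $|\cP z|\lesssim(E+\epsilon^2)\bt^{-3/2}\rme^{-2\eta|x|}$. Apply Proposition~\ref{p:local} to $z$, and \eqref{nearzero} once more to $\hat w^\pm$. This gives
\[
v=\phi\,c(t)+\tilde v,\qquad|\tilde v|+|\tilde v_x|\lesssim(E+\epsilon^2)\bt^{-3/2}\rme^{\eta|x|}
\]
for some $c(t)\in\R^2$. Substituting into \eqref{orth} shows that $|c(t)|\lesssim(E+\epsilon^2)\bt^{-3/2}$. This proves \eqref{claim}.

For small $E$, continuity and \eqref{claim} give $\beta\lesssim E$ on $[0,t_*)$. Then $\|u-\ub\|_{L^\infty}\lesssim\|v\|_{L^\infty}+|\zeta|\lesssim E$ stays below $\delta_0/2$, and so $t_*=\infty$. Thus \eqref{zb} and \eqref{wb} hold for all times, with $\epsilon\lesssim E$. Setting $(q_*,\tau_*):=\lim_{t\to\infty}\zeta(t)$ and $(q,\tau):=\zeta-(q_*,\tau_*)$, we obtain the bounds on the phase in \eqref{phase}.

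Next, $v=w^-+w^+$, and $|w^\pm|\lesssim E\sum_j\Theta(x-a_j^\pm t,t)$. By \eqref{T1}, the terms with outgoing speeds are bounded as in \eqref{pw}. On the support $\pm x\geq-1$ of $w^\pm$, an incoming speed satisfies $1+|x-a_j^\pm t|\gtrsim\bt+|x|$. By \eqref{T4}, the corresponding term is $\mathrm O((\bt+|x|)^{-3/2})$, which is dominated by any one of the outgoing terms. This proves \eqref{pw}.

Finally, \eqref{pw} and \eqref{zb} give $\|u-\ub\|_{L^2}\lesssim E$, so $\|u-\ub\|_{H^3}\lesssim E$ by Lemma~\ref{l:energy}. For a small constant $\zeta_0$, the same lemma applies to the periodic solution $h=\ub^{\zeta_0}-\ub$ and gives $\|\ub^{\zeta_0}-\ub\|_{H^3}\lesssim|\zeta_0|$ at all times. Taking $\zeta_0=\zeta(t)$ yields $\|v(t)\|_{H^3}\lesssim E$, which completes the proof.\qed

\begin{Remark}\label{r:cone}
The cone in \eqref{bsz} must be enlarged in the exceptional case of \S\ref{s:intro}. Suppose that $p=N\geq3$ and $b:=a_2^+<a_1^-$; the other case is symmetric. Take
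\[
v_0=\varepsilon L^{-3/2}\varphi(x-L)\,r_2^+,\qquad\varepsilon=\rme^{-\eta L},
\]
with a fixed bump function $\varphi\geq0$ and large $L$. Then $E$ is comparable to $\varepsilon$, and $|\zeta(0)|+\|v(0)-v_0\|_Y\lesssim E^2$. By \eqref{conj}, $K_b(t)*v_0$ and its $x$-derivative are $\mathrm O(E^2\bt^{-3/2}\rme^{\eta|x|})$. In the proof of \eqref{claim}, the term linear in $E$ comes only from the heat evolution of $w^\pm(0)$ near the shock, so here $\beta\lesssim E^2$. It follows from \eqref{quad} and Lemma~\ref{l:conv} that $v=K_b(t)*v_0+\mathrm O(E^2)$ uniformly. At $t=L^{7/4}$ and $x=L+bt$, the perturbation thus has size $EL^{-19/8}$, for any bounded choice of phases. This point lies outside the unenlarged cone, where the right-hand side of \eqref{bsz} is $\mathrm O(Et^{-3/2})=\mathrm O(EL^{-21/8})$.
\end{Remark}

\section{Summary and open problems}\label{s:end}

We have derived the nonlinear stability of time-periodic Lax shocks from two independent estimates. Proposition~\ref{p:local} contains all the information about the profile, and it comes from a spectral gap. Proposition~\ref{p:far} produces the algebraic rates, and it concerns constant states only. The time dependence of the profile enters only through the use of a period map in the first estimate.

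The argument bypasses the bounds on the Green's function in \cite{BSZ}, which are of independent interest, and we have not reproved them. It also uses the identity viscosity matrix, which makes the far-field equations decouple exactly. We leave open whether the same division into two estimates works for general or partially parabolic viscosities, and for undercompressive or overcompressive profiles.

\end{document}
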